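\documentclass[aps]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\epsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Scattering of slow-light gap solitons by charges: the effective law
derived from the Maxwell-Bloch system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A slow-light gap soliton in a two-level medium can be slowed down, reflected or
trapped by a static longitudinal field. This effect has been described by a
nonlinear Schr\"odinger equation whose potential was fitted to simulations, and
the derivation of that potential was left open. We show that the field produces
no linear potential. It changes the \textit{Kerr coefficient}, which we obtain
in closed form for static fields of order one. The resulting envelope equation
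is proved to describe solutions of the Maxwell-Bloch system over the whole
scattering time, for a class of steps, barriers and traps. The proof has to
overcome an unstable resonance with the plasma wave. The resonance is quenched
by the gradient of the field, whereas on a flat plateau it amplifies linear
perturbations beyond every power of the small parameter. The transmitted
velocity and the reflection threshold follow without adjustable constant, and
both depend on the soliton amplitude.
\end{abstract}

\maketitle

\section{Introduction}

The control of a light pulse by a structure written in the medium is a central
question of nonlinear optics. It is usually discussed through the nonlinear
Schr\"odinger (NLS) equation in an external potential, where the potential
stands for a local change of the linear index. A two-level medium offers a
further possibility, because all the components of the field act on the same
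population inversion. The corresponding model is the Maxwell-Bloch (MB) system,
in dimensionless form
\begin{equation}\label{MB}
{\bf P}_{tt}+{\bf P}=-\alpha N{\bf E},\qquad N_t={\bf E}\cdot{\bf P}_t,\qquad
\nabla\times\nabla\times{\bf E}+{\bf E}_{tt}=-{\bf P}_{tt},
\end{equation}
with coupling constant $\alpha>0$. It has a stop gap between the frequencies
$1$ and $\omega_0=\sqrt{1+\alpha}$. Near the upper edge it reduces formally to
NLS equations \cite{gino}, and it carries slow-light gap solitons (SLGS) that
can be generated from the boundary \cite{leon}.

Leon, Anghel-Vasilescu, Ginovart and Allegra \cite{source} discovered
numerically that an SLGS is scattered by the static longitudinal field $F_0(z)$
of a distribution of charges. They reproduced their simulations with the model
\begin{equation}\label{pheno}
-2i\omega_0\psi_t+\frac{\alpha}{\omega_0^2}\psi_{zz}+g_0|\psi|^2\psi=V\psi,
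\qquad g_0=\frac{\omega_0^2+3}{2},\qquad
V=\frac{\alpha^2F_0^2}{2(\omega_0^2+4)},
\end{equation}
in which $V$ is empirical. Their multiscale expansion gave no scattering, and
they posed the rigorous derivation of $V$ as an open problem. Khomeriki and Leon
\cite{khom} later derived formally the force exerted by a \textit{transverse}
low-frequency wave, which acts through a different mechanism. We know of no
derivation for the longitudinal field.

On the mathematical side, envelope equations for MB systems have been justified
by Joly, M\'etivier and Rauch \cite{jmr} and by Colin \cite{colin}. These proofs
rest on \textit{transparency}, the vanishing of the quadratic couplings at
resonances. A static field destroys this property. Non-transparent resonances
may be stable or unstable, and in the unstable case the envelope approximation
can fail \cite{schneider,ssz,lu}. The motion of an NLS soliton under a variable
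nonlinear coefficient is well understood. Mu\~noz \cite{munoz} proved
transmission and reflection at a broad monotone step, and Abou Salem \cite{abou}
treated small rough perturbations. What is missing is the link between
(\ref{MB}) and any such equation.

We establish this link here. The envelope obeys an NLS equation with $V=0$ and
with an explicit Kerr coefficient $g(F_0)$ in place of $g_0$. Theorem
\ref{th1} justifies that equation on its natural time scale, although the
resonance with the plasma wave is of the unstable kind. The hypothesis is that
the background has no flat part other than $F_0=0$. Theorem \ref{th2} shows that
the underlying stability estimate is false on a plateau. We then deduce the
scattering rules for solutions of MB, and explain why (\ref{pheno}) fits the
simulations of \cite{source}. The proofs are given in the appendices.

\section{The model}

\subsection{Polarized waves.}

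As in \cite{source} we take ${\bf E}=(E,0,F_0+\phi)$,
${\bf P}=(P,0,\alpha F_0-\phi)$ and $N=n-1$, with fields depending on $z$ and
$t$ only. Then (\ref{MB}) becomes
\begin{align}
&P_{tt}+P=\alpha(1-n)E, && \phi_{tt}+\omega_0^2\phi=\alpha n(\phi+F_0),
\nonumber\\
&E_{tt}-E_{zz}=-P_{tt}, && n_t=EP_t-(\phi+F_0)\phi_t,\label{sys}
\end{align}
which we consider on the whole line. The linear transverse waves obey
\begin{equation}\label{disp}
k^2(\omega^2-1)=\omega^2(\omega^2-\omega_0^2),
\end{equation}
\textit{whatever the function} $F_0$. This already suggests that the charges
cannot act as a linear potential.

\subsection{Initial data.}

Set $m=n+F_0\phi$. By (\ref{sys}), the difference between the two sides of
\begin{equation}\label{bloch}
m=\frac{P^2+P_t^2+\phi^2+\phi_t^2}{2\alpha}+\frac{n^2}{2}
\end{equation}
does not depend on time. This is the conservation of the length of the Bloch
vector. Relation (\ref{bloch}) holds in the vacuum $E=P=\phi=n=0$, hence in
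every state that can be reached from it, and we impose it on the data. For small
fields it gives
\begin{equation}\label{nform}
n=1-\left[1+2F_0\phi-(P^2+P_t^2+\phi^2+\phi_t^2)/\alpha\right]^{1/2}.
\end{equation}
Conversely, if $n$ is defined by (\ref{nform}), the last equation of (\ref{sys})
follows from the others by differentiating $(1-n)^2$.

\subsection{Final model.}

The equation for the plasma wave $\phi$ can now be written
\begin{equation}\label{plasma}
\phi_{tt}+\omega_p^2\phi=\alpha F_0m+\alpha n\phi,\qquad
\omega_p^2=\omega_0^2+\alpha F_0^2 ,
\end{equation}
with a right hand side that is at least quadratic in the fields. Introduce the
magnetic field $H$, the variables $p=P/\sqrt\alpha$ and $r=P_t/\sqrt\alpha$, and
the vectors $u=(E,H,p,r)$ and $y=(\omega_p\phi,\phi_t)$. The model reads
\begin{align}
u_t&=Lu-\sqrt\alpha\,nE\,e_r, &
Lu&=(-H_z-\sqrt\alpha\,r,\,-E_z,\,r,\,\sqrt\alpha\,E-p),\nonumber\\
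y_t&=\omega_p{\sf J}y+\alpha(F_0m+n\phi)\,e_2, &
{\sf J}y&=(y_2,-y_1),\label{final}
\end{align}
where $e_r$ and $e_2$ are the unit vectors along $r$ and $y_2$. For $U=(u,y)$
this is $U_t={\cal L}U+{\cal N}(F_0,U)$. The operator ${\cal L}$ is skew-adjoint
on $L^2$, and ${\cal N}$ is analytic and vanishes to second order at $U=0$. The
Cauchy problem is therefore locally well posed for small data in $H^1$.

Let $\ep$ be the order of magnitude of the pulse. We use the variables
\begin{equation}
\xi=\ep z,\qquad \tau=\ep^2t,\qquad \vartheta=\omega_0t,\qquad F_0(z)=F(\xi).
\end{equation}
The background thus varies on the scale of the pulse, but it is \textit{not
small}. We call $F$ \textit{admissible} if it is smooth, bounded together with
all its derivatives, and
\begin{equation}\label{adm}
\sup_\xi\,\alpha F^2<2\omega_0+1,\qquad\hbox{that is}\qquad
\sup_\xi\,\omega_p<\omega_0+1 .
\end{equation}
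For $\alpha=1$ this allows $|F|\le1.95$.

\section{The envelope equation}

\subsection{The Kerr coefficient.}

At first order $E=-P=\ep E_0$, with $E_0=\psi(\xi,\tau)e^{i\vartheta}+c.c.$
Relation (\ref{bloch}) gives $m=\ep^2m_0$, where
\begin{equation}
m_0=\frac{\omega_0^2+1}{\alpha}|\psi|^2
-\frac12\left(\psi^2e^{2i\vartheta}+c.c.\right).
\end{equation}
The plasma wave is therefore driven at the frequencies $0$ and $2\omega_0$. By
(\ref{plasma}) we have $\phi=\ep^2\phi_0$ and $n=m-F\phi=\ep^2n_0$, with
\begin{align}
\phi_0&=\frac{(\omega_0^2+1)F}{\omega_p^2}|\psi|^2
+\frac{\alpha F}{2(4\omega_0^2-\omega_p^2)}
\left(\psi^2e^{2i\vartheta}+c.c.\right),\label{phi0}\\
n_0&=\frac{\omega_0^2(\omega_0^2+1)}{\alpha\,\omega_p^2}|\psi|^2
-\frac{3\omega_0^2}{2(4\omega_0^2-\omega_p^2)}
\left(\psi^2e^{2i\vartheta}+c.c.\right).\label{n0}
\end{align}
The wave equation shows that the first harmonic of $E+P$ is
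$-\ep^3\psi_{\xi\xi}/\omega_0^2$. We insert these expressions in
$P_{tt}+\omega_0^2P=\alpha(E+P)-\alpha nE$. The first harmonic at order $\ep^3$
is
\begin{equation}\label{NLS}
-2i\omega_0\psi_\tau+\frac{\alpha}{\omega_0^2}\psi_{\xi\xi}
+g(F(\xi))\,|\psi|^2\psi=0,
\end{equation}
with the Kerr coefficient
\begin{equation}\label{g}
g(F)=\frac{\omega_0^2(\omega_0^2+1)}{\omega_0^2+\alpha F^2}
-\frac{3\alpha\,\omega_0^2}{2(3\omega_0^2-\alpha F^2)} .
\end{equation}
This is a strictly decreasing function of $F^2$, and for weak fields
\begin{equation}\label{kappa}
g=g_0-\kappa F^2+{\cal O}(F^4),\qquad
\kappa=\frac{\alpha(7\omega_0^2+5)}{6\omega_0^2}.
\end{equation}
It vanishes at $\alpha F^2=3\omega_0^2(\omega_0^2+3)/(5\omega_0^2-1)$. For
$\alpha=1$ this value is admissible, so that charges can even make the medium
defocusing. The expansion of \cite{source} assumes $F_0={\cal O}(\ep)$. Then
$g-g_0={\cal O}(\ep^2)$, which is why no scattering was found there at order
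$\ep^3$.

From now on $\psi$ is a solution of (\ref{NLS}) with datum in the Schwartz
class. It is global, by conservation of mass and energy, and it stays in that
class by the usual propagation of regularity and decay \cite{caz}. We fix $T>0$.
In appendix \ref{A} the expansion is continued to all orders. It gives an
approximate solution $U^a$ that satisfies (\ref{final}) up to
${\cal O}(\ep^{12})$ in $H^1$ for $0\le t\le T/\ep^2$. We denote by $\Phi(t,t')$
the evolution operator of (\ref{final}) linearized about $U^a$.

\subsection{Graded backgrounds.}

A small residual does not by itself make $U^a$ close to a solution. The
linearized system has couplings of size $\ep F$, which act during a time
$\ep^{-2}$. They cannot be removed by a normal form, because a plasma wave at
$\omega_p$ and the carrier at $\omega_0$ always resonate with a propagating wave
at $\omega_p+\omega_0$. However $\omega_p$ depends on $z$, and Rosenbluth
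\cite{ros} showed in plasma physics that an inhomogeneity limits the gain of a
parametric instability. We turn this idea into an estimate.

We call $F$ \textit{graded} if the set ${\cal S}=\{\xi:F'=0,\ F\ne0\}$ is finite
and if, for some $c>0$ and $q\ge0$,
\begin{equation}\label{graded}
|F'(\xi)|\ge c\,\min\{1,{\rm dist}(\xi,{\cal S})\}\,(1+|\xi|)^{-q}\,|F(\xi)|
\qquad\hbox{for all }\xi .
\end{equation}
The minimum is $1$ if ${\cal S}$ is empty. Examples are the barrier
$Be^{-\xi^2}$, the trap $B\xi e^{-\xi^2}$, and the step equal to $0$ for
$\xi\le0$ and to $Be^{-1/\xi}$ for $\xi>0$. The class is invariant under
dilations, so the step may be as steep as one wishes on the scale of the pulse.

\begin{theorem}\label{th1}
Let $F$ be admissible and graded. There are $\ep_0>0$ and $C$ such that, for
$0<\ep<\ep_0$,
\begin{equation}\label{prop}
\|\Phi(t,t')\|_{L^2\to L^2}\le C/\ep,\qquad 0\le t'\le t\le T/\ep^2 .
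\end{equation}
Every solution of (\ref{final}) with $\|U(0)-U^a(0)\|_{H^1}\le\ep^9$ exists for
$0\le t\le T/\ep^2$ and satisfies there, for all $z$,
\begin{equation}\label{error}
|E-\ep E_0|+|P+\ep E_0|\le C\ep^3,\qquad
|\phi-\ep^2\phi_0|+|n-\ep^2n_0|\le C\ep^4 .
\end{equation}
\end{theorem}

The proof is in appendix \ref{B}. No smallness is required of $\psi$ or $T$. The
theorem also answers the question raised in \cite{source}. If an equation of the
form (\ref{pheno}), with any function $V(\xi)$, described the same limit, then
comparison at $\tau=0$ would give $(g_0-g)|\psi|^2\psi=V\psi$ for every datum.
This is impossible unless $F\equiv0$.

\subsection{Flat backgrounds.}

Some condition like (\ref{graded}) is needed. On a plateau $F=B$ all the plasma
oscillators have the same frequency. Consider a perturbation made of a
polarization wave $a\,e^{i(\omega_1t-kz)}$ and a plasma wave
$b\,e^{i(\omega_pt-kz)}$. Here $\omega_1=\omega_p+\omega_0$, and $k>0$ is given
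by (\ref{disp}). We find in appendix \ref{C} that, on the time scale
$\theta=\ep t$,
\begin{equation}\label{two}
b_\theta=i\gamma_1\bar\psi\,a,\qquad a_\theta+c_ga_\xi=-i\gamma_2\psi\,b,\qquad
\Gamma:=\gamma_1\gamma_2>0,
\end{equation}
where $c_g>0$ is the group velocity at $\omega_1$. The sign of $\Gamma$ is that
of an amplifier. The plasma wave does not propagate, so the pulse does not get
rid of it, as in transient Raman scattering \cite{carman}.

\begin{theorem}\label{th2}
Let $F$ be admissible and equal to a constant $B\ne0$ for $\xi\ge\xi_0$, with
$\omega_p(B)\le\omega_0+\sqrt3/2$. Assume that $\psi(\xi,0)$ does not vanish
identically for $\xi>\xi_0$. For every integer $K\ge1$ there is $C$ such that,
for all small $\ep$,
\begin{equation}
\sup\left\{\|\Phi(t,t')\|_{L^2\to L^2}:\
0\le t'\le t\le C\ep^{-1}\ln^2(1/\ep)\right\}\ge\ep^{-K}.
\end{equation}
\end{theorem}

Thus neither (\ref{prop}) nor any other polynomial bound holds on a plateau, and
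the failure occurs long before the scattering time $\ep^{-2}$.

\section{Scattering rules}

\subsection{The equivalent particle.}

With $w=\bar\psi$, $s=\alpha\tau/\omega_0^3$ and $G=\omega_0^2g/(2\alpha)$,
equation (\ref{NLS}) becomes
\begin{equation}\label{w}
iw_s+\tfrac12w_{\xi\xi}+G|w|^2w=0 .
\end{equation}
For constant $G>0$, the soliton of mass $M=\int|w|^2d\xi$ has the profile
\begin{equation}
Q_G(\xi)=\tfrac12M\sqrt G\,\sech\left(\tfrac12MG\xi\right).
\end{equation}
It behaves as a particle in two regimes. In both of them $f$ is a fixed
admissible profile, $h$ is a small parameter, and the slow time $\sigma=hs$
ranges over a fixed interval $[0,\Sigma]$.

\begin{theorem}\label{th3}
(a) Broad background of any admissible height. Let $F(\xi)=f(h\xi)$ and write
$G={\cal G}(h\xi)$. Let $x(\sigma)$ solve
\begin{equation}\label{newton1}
\ddot x=\frac{M^2}{12}\,{\cal G}(x)\,{\cal G}'(x),
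\end{equation}
with ${\cal G}(x(\sigma))>0$ on $[0,\Sigma]$. Take
$w(\xi,0)=Q_{{\cal G}(x(0))}(\xi-x(0)/h)\,e^{i\dot x(0)\xi}$. For small $h$ there
are a position $Y(\sigma)$ and a phase $\varphi(\sigma)$ such that
\begin{equation*}
\|e^{-i\dot x\xi-i\varphi}w-Q_{{\cal G}(x)}(\cdot-Y)\|_{H^1}\le C\sqrt h,\qquad
|hY-x|\le Ch .
\end{equation*}
(b) Weak background of any steepness. Let $F=hf$, and let $Q$ be the soliton
for $F=0$. Let $X(\sigma)$ solve
\begin{equation}\label{newton2}
\ddot X=-{\cal U}'(X),\qquad
{\cal U}(X)=\frac{7\omega_0^2+5}{24M}\int f(\xi)^2\,Q(\xi-X)^4\,d\xi .
\end{equation}
Take $w(\xi,0)=Q(\xi-X(0))\,e^{ih\dot X(0)\xi}$. For small $h$ there are $Y$ and
$\varphi$ such that
$\|e^{-i\varphi}w-Q(\cdot-Y)\|_{H^1}+|Y-X|\le Ch$.

In both cases, if $f$ is graded, then for each small $h$ and all
$\ep<\ep_0(h)$ the MB system has solutions with
$E=\ep(\bar w\,e^{i\omega_0t}+c.c.)+{\cal O}(\ep^3)$ during the whole motion.
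\end{theorem}

The last assertion is Theorem \ref{th1}. The laws (\ref{newton1}) and
(\ref{newton2}) are, for the NLS equation itself, those of \cite{munoz} and
\cite{abou}. We need them for graded profiles, including non-monotone ones, and
give a short proof in appendix \ref{D}.

\subsection{Step background.}

We return to the variables $z$ and $t$. Let $A=\ep\,Q(0)$ be the envelope
amplitude of the SLGS in the region without charges, and let
$v=\ep\,(\alpha/\omega_0^3)\,dY/ds$ be its velocity there. The formulae below
are the energy integrals of (\ref{newton1}) and (\ref{newton2}). They hold for
MB to leading order, in the sense of Theorem \ref{th3}.

On a broad background, at a point where $F_0=B$, the velocity and the amplitude
are
\begin{equation}\label{vit}
v'^2=v^2-v_c^2\left[1-\frac{g(B)^2}{g_0^2}\right],\qquad
A'=A\sqrt{\frac{g(B)}{g_0}},\qquad
v_c^2=\frac{\alpha(\omega_0^2+3)}{12\,\omega_0^4}A^2 .
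\end{equation}
For $v<v_c$, a monotone step of height $B$ transmits the SLGS if $|B|<B_{th}$
and reflects it if $|B|>B_{th}$, where
\begin{equation}\label{Bth}
g(B_{th})=g_0\sqrt{1-v^2/v_c^2}.
\end{equation}
A soliton with $v\ge v_c$ is not reflected by any broad step on which $g$ stays
positive. A soliton placed between two barriers that both reflect it is trapped,
for any prescribed number of oscillations.

On a weak background, the position $Z$ of the SLGS moves with
$(dZ/dt)^2+\alpha\,\omega_0^{-4}\,V_{\rm eff}(Z)$ constant, where
\begin{equation}\label{Veff}
V_{\rm eff}(Z)=\frac{\kappa A^2}{4}\int F_0(z)^2\,
\sech^4[\gamma(z-Z)]\,\gamma\,dz,\qquad
\gamma^2=\frac{\omega_0^2(\omega_0^2+3)}{4\alpha}A^2 .
\end{equation}
Across a monotone step of height $B$, the total rise of this potential and the
threshold are
\begin{equation}\label{weak}
V_{\rm eff}(+\infty)=\frac{\kappa}{3}A^2B^2,\qquad
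B_{th}=\frac{3\sqrt2\,\omega_0^3}{\alpha\sqrt{7\omega_0^2+5}}\;\frac vA .
\end{equation}
This agrees with (\ref{Bth}) for $v\ll v_c$.

\subsection{Comparison with the empirical potential.}

The velocity rule of \cite{source} is $v'^2=v^2-\alpha\,\omega_0^{-4}V$. It has
the same form as the weak-field rule, and $V_{\rm eff}$ is indeed quadratic in
$F_0$. But $V_{\rm eff}$ is also proportional to the \textit{intensity of the
soliton}, so that a potential depending on $F_0$ alone can be right at one
amplitude only.

For $\alpha=1$, (\ref{weak}) gives $19A^2B^2/36$ while (\ref{pheno}) gives
$B^2/12$. The two coincide when $2A^2=6/19\simeq0.32$. Now $2A^2$ is the peak of
$-EP/2$, and the peak reported in figure 3 of \cite{source} is $0.3$. With that
value and the reported velocity $v=0.088$, formula (\ref{weak}) gives
$B_{th}\simeq0.63$ and formula (\ref{Bth}) gives $0.76$. The threshold observed
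in \cite{source} is $0.65$. This is only a consistency check, since those
simulations use a discontinuous step and an amplitude that is not small.

\section*{Conclusion and comments}

Charges scatter a slow-light gap soliton because the plasma wave, driven at the
frequencies $0$ and $2\omega_0$, lowers the Kerr coefficient of the medium. The
empirical model (\ref{pheno}) is replaced by (\ref{NLS}) and (\ref{g}), with a
proof of validity for graded backgrounds. One consequence can be tested
directly: among slow solitons of equal velocity, a given step reflects the
intense ones and transmits the weaker ones.

The results have the following limits. Theorem \ref{th1} concerns smooth
backgrounds and data prepared to high order, and we have not optimized the
exponent in $\ep^9$. It does not treat the generation of the soliton at a
boundary. The Heaviside step of \cite{source} is not covered, and Theorem
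\ref{th2} shows that smoothing it is not enough for (\ref{prop}) as long as its
top is exactly flat.

Theorem \ref{th2} is a statement on the linearized equations, and the nonlinear
fate of the soliton on a plateau remains open. The positive sign of $\Gamma$ for
a sum-frequency resonance is a property of the vector model (\ref{MB}), and it
need not be shared by other descriptions of the medium.

\appendix

\section{Perturbative asymptotic analysis}\label{A}

Put $S=E+P$, and replace $\partial_t$ by
$\omega_0\partial_\vartheta+\ep^2\partial_\tau$ and $\partial_z$ by
$\ep\partial_\xi$. We seek formal series
\begin{equation}
(E,P,S)=\sum_{j\ge0}\ep^{2j+1}(E_j,P_j,S_j),\qquad
(\phi,n,m)=\sum_{j\ge0}\ep^{2j+2}(\phi_j,n_j,m_j).
\end{equation}
The coefficients are real trigonometric polynomials in $\vartheta$, with odd
harmonics in the first series and even harmonics in the second. They are smooth
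in $\tau\in[0,T]$ with values in the Schwartz class in $\xi$. We take $S_0=0$
and $P_0=-E_0$, and terms of negative index vanish. The transverse equations are
\begin{align}
\omega_0^2\partial_\vartheta^2S_{j+1}&=\partial_\xi^2E_j
-2\omega_0\partial_\vartheta\partial_\tau S_j-\partial_\tau^2S_{j-1},
\label{Sj}\\
\omega_0^2(\partial_\vartheta^2+1)P_{j+1}&=\alpha S_{j+1}
-2\omega_0\partial_\vartheta\partial_\tau P_j-\partial_\tau^2P_{j-1}
-\alpha\sum_{i=0}^jn_iE_{j-i}.\label{Pj}
\end{align}

Suppose that the terms of index less than $j$ are known, as well as $S_j$ and
all of $P_j$ except its first harmonic $-\psi_je^{i\vartheta}+c.c.$ Relation
(\ref{bloch}) expresses $m_j$ through $P_j$ and known terms. Equation
(\ref{plasma}) then gives $\phi_j$. Indeed
$\omega_0\le\omega_p<\omega_0+1<2\omega_0$, so that
$\omega_0^2\partial_\vartheta^2+\omega_p^2$ is invertible on even harmonics,
uniformly in $\xi$. Next $n_j=m_j-F\phi_j$, and (\ref{Sj}) gives $S_{j+1}$.

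Equation (\ref{Pj}) determines all the harmonics of $P_{j+1}$ except the first,
provided the first harmonic of its right hand side vanishes. For $j=0$ this
condition is (\ref{NLS}). For $j\ge1$ the unknown $\psi_j$ enters through the
linearization of the same computation, and the condition is
\begin{equation}
-2i\omega_0\partial_\tau\psi_j+\frac{\alpha}{\omega_0^2}\partial_\xi^2\psi_j
+g\left(2|\psi|^2\psi_j+\psi^2\bar\psi_j\right)=\hbox{known terms}.
\end{equation}
This linear equation, with $\psi_j(\xi,0)=0$, has a Schwartz solution on
$[0,T]$. The induction is complete.

Since $\partial_t$ is invertible on series with odd harmonics, $H_t=-E_z$
defines $H$, and $S_{tt}=E_{zz}$ gives $S_t+H_z=0$. We have thus a formal
solution of (\ref{final}), in which the series for $n$ is the Taylor series of
(\ref{nform}). By Taylor's theorem, a truncation $U^a$ at sufficiently high
order has a residual ${\cal O}(\ep^{12})$ in $H^1$.

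\section{Proof of Theorem \ref{th1}}\label{B}

The linear estimate uses Kato's method of smooth perturbations \cite{kato},
adapted to a coupling that depends on time. The loss of powers of $\ep$ is then
absorbed by the accuracy of $U^a$, as in \cite{gues}.

\paragraph{The linearized system.}
On $U^a$ we have $u={\cal O}(\ep)$ and $y,n={\cal O}(\ep^2)$. By (\ref{bloch}),
a variation $\delta U$ produces
\begin{equation*}
\delta m=p^a\delta p+r^a\delta r+{\cal O}(\ep^2)|\delta U|,\qquad
\delta n=-F\delta\phi+{\cal O}(\ep)|\delta U| .
\end{equation*}
We drop the symbol $\delta$ and add a source $(f_u,f_y)$. Up to multiplication
operators of size ${\cal O}(\ep^2)$, the linearized system is
\begin{align}
u_t&=Lu+\ep\sqrt\alpha\,F\,E_0\,\omega_p^{-1}y_1\,e_r+f_u,\nonumber\\
y_t&=\omega_p{\sf J}y
-\ep\sqrt\alpha\,F\,(E_0\,p+\omega_0\partial_\vartheta E_0\,r)\,e_2+f_y.
\label{lin}
\end{align}
The coupling involves only the components $(p,r)$ of $u$. Let $\Pi$ be the
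projection on them.

Extend $\psi$ smoothly to all $\tau$, with compact support in $\tau$, and extend
the ${\cal O}(\ep^2)$ terms by zero. Each coupling coefficient in (\ref{lin})
has the form
\begin{equation}\label{fourier}
\ep F(\xi)\sum_\pm\int C^\pm(\xi,\beta)\,e^{i(\pm\omega_0+\ep^2\beta)t}\,d\beta,
\qquad |C^\pm|\le\rho(\xi)\,\Theta(\beta),
\end{equation}
where $\rho=(1+|\xi|)^{-q/2}$ and $\Theta$ is rapidly decreasing. This bound is
unchanged by a translation of time, so we may take $t'=0$.

Let $\eta=\lambda\ep^2\le1$, where $\lambda\ge1$ will be a large constant. Until
$\lambda$ is fixed, the constants $C$ depend on neither $\lambda$ nor $\ep$. For
real $\omega$ and $\nu$ we set $\zeta=\eta+i\omega$ and
\begin{equation*}
R(\omega)=(\zeta-L)^{-1},\qquad
\ell_\nu=\left[\eta^2+(|\nu|-\omega_p)^2\right]^{-1/2},\qquad
d_\nu=\ep\,|F|\,\rho\,\ell_\nu^{1/2}.
\end{equation*}
Then $\|R\|\le1/\eta$ and
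$|(\zeta-\omega_p{\sf J})^{-1}|\le\ell_\omega\le1/\eta$.

\paragraph{Effect of the gradient.}
We claim that, uniformly in $\nu$,
\begin{equation}\label{d}
\|d_\nu\|_{L^\infty}^2\le C\lambda^{-1},\qquad
\|d_\nu\|_{L^2(dz)}^2=\ep\int F^2\rho^2\ell_\nu\,d\xi\le C\ep\,\eta^{-1/2}
=C\lambda^{-1/2}.
\end{equation}
The first bound is immediate. At a point of ${\cal S}$, (\ref{graded}) gives
$F''\ne0$, hence $\omega_p''\ne0$. By the Morse lemma, a small neighbourhood of
that point contributes to the integral at most
\begin{equation*}
C\sup_{a\in{\mathbb R}}\int\frac{dx}{\eta+|x^2-a|}\le C\eta^{-1/2}.
\end{equation*}
Each bounded component of $\{F\ne0\}$ contains a point of ${\cal S}$. The rest
of $\{F\ne0\}$ is therefore a finite union of intervals on which $\omega_p$ is
monotone. There (\ref{graded}) gives $F^2\rho^2\le C|\omega_p'|$. Taking
$\omega_p$ as the variable of integration, we get a contribution at most
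$C\ln(2/\eta)$. This proves (\ref{d}).

\paragraph{The resolvent bound.}
Let $\nu=\omega\pm\omega_0+\ep^2\beta$ and
$\nu'=\omega\pm\omega_0+\ep^2\beta'$, with independent signs. We claim that, as
operators on $L^2(dz)$,
\begin{equation}\label{loop}
\|d_\nu\Pi R(\omega)\Pi d_{\nu'}\|\le C\lambda^{-1/2}(1+|\beta|+|\beta'|).
\end{equation}
Let $4c_1$ be the distance from $\{0,\omega_0-1,\omega_0+1,2\omega_0\}$ to the
interval $[\omega_0,\sup\omega_p]$. It is positive by (\ref{adm}). There are
three cases.

If $\ep^2(|\beta|+|\beta'|)\ge c_1$, then
$\|R\|\le(|\beta|+|\beta'|)/(c_1\lambda)$, and the first bound in (\ref{d})
suffices.

If $\ep^2(|\beta|+|\beta'|)<c_1$ and $|\omega|$ is within $c_1$ of a gap edge
$1$ or $\omega_0$, then $|\nu|$ and $|\nu'|$ are at distance at least $2c_1$
from all values of $\omega_p$. Hence $d_\nu,d_{\nu'}\le C\ep$, and the norm is
at most $C\ep^2/\eta=C/\lambda$.

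In the remaining case $|\omega|$ is at distance at least $c_1$ from both edges.
For a source $f=(f_p,f_r)$, the solution of $(\zeta-L)u=f$ is given by
\begin{equation*}
\binom pr={\sf M}\binom{f_p}{f_r+\sqrt\alpha E},\qquad
E=-\frac{\sqrt\alpha\,\zeta}{2\varkappa}\,e^{-\varkappa|z|}*({\sf M}f)_2,
\end{equation*}
where
\begin{equation*}
{\sf M}=\frac1{1+\zeta^2}\begin{pmatrix}\zeta&1\\-1&\zeta\end{pmatrix},\qquad
\varkappa^2=\zeta^2\,\frac{\zeta^2+\omega_0^2}{\zeta^2+1},\qquad
{\rm Re}\,\varkappa>0 .
\end{equation*}
The number $\varkappa^2$ does not lie in $(-\infty,0]$, because (\ref{disp}) has
only real roots $\omega$ for real $k$. Both ${\sf M}$ and $\zeta/\varkappa$ are
bounded in the present case. Thus $\Pi R\Pi$ is a bounded matrix plus a
convolution with a bounded kernel. The norm in (\ref{loop}) is then at most
$C\|d_\nu\|_\infty\|d_{\nu'}\|_\infty+C\|d_\nu\|_2\|d_{\nu'}\|_2$, and
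(\ref{d}) proves the claim.

Since $L$ is skew-adjoint, $R+R^*=2\eta R^*R=2\eta RR^*$. Together with
(\ref{loop}) this gives
\begin{equation}\label{half}
\|R(\omega)\Pi d_\nu\|+\|d_\nu\Pi R(\omega)\|\le C\eta^{-1/2}(1+|\beta|).
\end{equation}

\paragraph{The linear estimate.}
Consider (\ref{lin}) for $t\ge0$ with zero data. Let $\tn{f}$ be the norm of
$e^{-\eta t}f$ in $L^2(dt\,dz)$, and let $\tilde f(\omega)$ be the unitary
Fourier transform in time of $e^{-\eta t}f$. If $\tn f$ is finite then so is
$\tn U$, because the coupling vanishes for large $t$. In this paragraph
$\|\cdot\|$ is the norm of $L^2(d\omega\,dz)$, and we put
${\cal X}=\|\ell_\omega^{-1/2}\tilde y(\omega)\|$.

The second equation of (\ref{lin}), formula (\ref{fourier}) and Minkowski's
inequality give
\begin{equation}\label{X}
{\cal X}\le\eta^{-1/2}\tn f+\sum_\pm\int\Theta(\beta)\,
\|d_{\omega\pm\omega_0+\ep^2\beta}\,\Pi\tilde u(\omega)\|\,d\beta .
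\end{equation}
In particular ${\cal X}$ is finite. The first equation gives
\begin{equation}\label{u}
\tilde u(\omega)=R(\omega)\tilde f_u(\omega)+\sum_\pm\int
R(\omega)\Pi d_{\nu'}\,\tilde C^\pm\,\ell_{\nu'}^{-1/2}\tilde y(\nu')\,d\beta',
\qquad \nu'=\omega\mp\omega_0-\ep^2\beta',
\end{equation}
where $\tilde C^\pm$ is a multiplication bounded by $\Theta(\beta')$. We insert
(\ref{u}) in (\ref{X}) and use (\ref{loop}) and (\ref{half}). The result is
\begin{equation*}
{\cal X}\le C\eta^{-1/2}\tn f+C\lambda^{-1/2}{\cal X}.
\end{equation*}
For large $\lambda$ we get ${\cal X}\le C\eta^{-1/2}\tn f$. Moreover
$\tn y\le\eta^{-1/2}{\cal X}$, while (\ref{u}) and (\ref{half}) give
$\tn u\le\eta^{-1}\tn f+C\eta^{-1/2}{\cal X}$. Hence
\begin{equation}\label{weighted}
\tn U\le C\eta^{-1}\tn f .
\end{equation}
The neglected ${\cal O}(\ep^2)$ terms, once included in $f$, add
$C\lambda^{-1}\tn U$ to the right hand side. We fix $\lambda$ large enough to
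absorb them. Then (\ref{weighted}) holds for the full linearized system.

Let now $U$ solve that system without source. The coupling is ${\cal O}(\ep)$,
so $\|U(t)\|_{L^2}$ changes by at most a bounded factor in a time $2/\ep$. The
function $\min(\ep t,1)\,U$ has zero data and a source with
$\tn f\le C\ep^{1/2}\|U(0)\|_{L^2}$. For $2/\ep\le t\le T/\ep^2$, estimate
(\ref{weighted}) therefore gives
\begin{equation*}
\|U(t)\|_{L^2}^2\le C\ep\int_{t-1/\ep}^t\|U\|_{L^2}^2\,dt
\le Ce^{2\lambda T}\,\ep\cdot\ep^{-3}\,\|U(0)\|_{L^2}^2 .
\end{equation*}
This is (\ref{prop}).

\paragraph{The nonlinear estimate.}
The $z$-derivatives of the coefficients of the linearized system are
${\cal O}(\ep)$. Differentiating the system and using Duhamel's formula with
(\ref{prop}), we get $\|\Phi\|_{H^1\to H^1}\le C\ep^{-3}$. The space $H^1$ is an
algebra. So, as long as $e(t)=\sup_{[0,t]}\|U-U^a\|_{H^1}$ is small,
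\begin{equation*}
e(t)\le C\ep^{-3}\,\ep^9+C\ep^{-5}\left(e(t)^2+\ep^{12}\right).
\end{equation*}
By continuity $e(t)\le2C\ep^6$ for small $\ep$, and the solution extends to
$t=T/\ep^2$. The embedding $H^1\subset L^\infty$ and the expansion of $U^a$ give
(\ref{error}).

\section{Proof of Theorem \ref{th2}}\label{C}

We construct an approximate solution of the linearized system that is supported
in the plateau and grows faster than a polynomial bound would allow. Here
$\omega_p=\omega_p(B)$ and $\Psi(\xi)=\psi(\xi,0)$.

\paragraph{The resonant pair.}
We consider perturbations equal to $e^{i(\omega_pt-kz)}$ times a trigonometric
polynomial in $\vartheta$, with odd harmonics in $u$ and even harmonics in $y$.
This class is preserved by the linearized operator. Indeed (\ref{final}) is
invariant under $u\to-u$, and this map acts on $U^a$ as
$\vartheta\to\vartheta+\pi$.

At wave number $k$ the transverse frequencies are $\pm\omega_1$ and
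$\pm\omega_-$. By (\ref{disp}),
$\omega_-^2=(\omega_1^2-\omega_0^2)/(\omega_1^2-1)$, which lies in $(3/4,1)$.
For odd $j$, the number $|\omega_p+j\omega_0|$ is at most $\sqrt3/2$ if $j=-1$
and is larger than $1$ otherwise. It equals $\omega_1$ only for $j=1$. For even
$j$ it equals $\omega_p$ only for $j=0$. The leading operator
$\partial_t-{\cal L}$ is thus skew-Hermitian on this class, with a kernel of
dimension two, spanned by the waves $a$ and $b$ of (\ref{two}).

In second order form, the couplings in (\ref{lin}) read
\begin{equation*}
\phi_{tt}+\omega_p^2\phi=-\ep B\,(E_0P+\omega_0\partial_\vartheta E_0\,P_t),
\qquad P_{tt}+P-\alpha E=\ep\alpha BE_0\phi .
\end{equation*}
The resonant part of the first equation is
$2i\omega_pb_\theta=-B(1+\omega_0\omega_1)\bar\Psi a$. In the second, the
elimination of $E$ gives the symbol
$1-\omega^2-\alpha\omega^2/(k^2-\omega^2)$. Its derivative at $\omega_1$ is
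$-2\omega_1\varsigma$, with $\varsigma=1+\alpha k^2/(k^2-\omega_1^2)^2>0$. Hence
$2i\omega_1\varsigma\,(a_\theta+c_ga_\xi)=\alpha B\Psi b$. This is (\ref{two})
with $\psi=\Psi$ and
\begin{equation}
\gamma_1=\frac{B(1+\omega_0\omega_1)}{2\omega_p},\qquad
\gamma_2=\frac{\alpha B}{2\omega_1\varsigma}.
\end{equation}
For $0<\mu<1$ these equations have the solution $a=e^{\mu\theta}W$,
$b=i\gamma_1\bar\Psi a/\mu$, where
\begin{equation}
W(\xi)=\exp\left[-\frac{\mu}{c_g}(\xi-\xi_0)
+\frac{\Gamma}{c_g\mu}\int_{\xi_0}^\xi|\Psi|^2\right].
\end{equation}

\paragraph{Correctors.}
We put $\tau=\ep\theta$ and expand the coefficients of the linearized system in
powers of $\ep$. Each term is a polynomial in $\theta$ and a trigonometric
polynomial in $\vartheta$, bounded in $\xi$ with all derivatives. With $J=K+1$,
we seek
\begin{equation}\label{pseudo}
{\cal W}=e^{i(\omega_pt-kz)}\,e^{\mu\theta}\,W(\xi)
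\sum_{j=0}^J\ep^j\,{\cal W}_j(\xi,\theta,\vartheta),
\end{equation}
whose leading term is the solution just found. The part of ${\cal W}_j$ that is
orthogonal to the kernel is determined algebraically by the previous terms. Its
amplitudes on the kernel solve
\begin{equation*}
(\partial_\theta+\mu)b_j-i\gamma_1\bar\Psi a_j=\hbox{known},\qquad
\left(\partial_\theta+c_g\partial_\xi+\Gamma|\Psi|^2/\mu\right)a_j
+i\gamma_2\Psi b_j=\hbox{known}.
\end{equation*}
On polynomials in $\theta$, the inverse of $\partial_\theta+\mu$ is the finite
sum $\mu^{-1}\sum_l(-\partial_\theta/\mu)^l$. After elimination of $b_j$ we have
\begin{equation*}
c_g\partial_\xi a_j+\left[\partial_\theta
+\Gamma|\Psi|^2\left(\mu^{-1}-(\partial_\theta+\mu)^{-1}\right)\right]a_j
=\hbox{known}.
\end{equation*}
The bracket lowers the degree in $\theta$. We solve from the highest degree
downwards, by integration from $\xi_0$. By induction, the ${\cal W}_j$ and their
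derivatives are bounded by polynomials in $|\xi|$, $\theta$ and $1/\mu$. The
residual of (\ref{pseudo}) on the plateau is bounded by
$\ep^{J+1}e^{\mu\theta}W$ times such a polynomial.

\paragraph{Amplification.}
Let $I=\int_{\xi_0}^\infty|\Psi|^2>0$ and $W_\infty=\exp[\Gamma I/(c_g\mu)]$. We
choose $\mu$ and $\theta_*$ such that
\begin{equation*}
W_\infty=\ep^{-2J},\qquad e^{\mu\theta_*}=\ep^{-J}.
\end{equation*}
Then $1/\mu$ is of order $\ln(1/\ep)$ and $\theta_*$ is of order $\ln^2(1/\ep)$.
For $\xi\ge\xi_0$ we have $W\le W_\infty e^{-\mu(\xi-\xi_0)/c_g}$. Since $\Psi$
decays rapidly, $W\ge cW_\infty$ for $1/\mu\le\xi-\xi_0\le2/\mu$.

Choose $\xi_1$ with $\int_{\xi_0}^{\xi_1}|\Psi|^2=I/2$. Multiply ${\cal W}$ by a
smooth function of $\xi$ equal to $0$ for $\xi\le\xi_0$ and to $1$ for
$\xi\ge\xi_1$. On $[\xi_0,\xi_1]$ we have $W\le\ep^JW_\infty$, and the cutoff
enters the residual with a factor $\ep$ from $\partial_z$. Write $\lesssim$ for
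an inequality up to a power of $\ln(1/\ep)$. In $L^2(d\xi)$, for
$0\le\theta\le\theta_*$,
\begin{equation*}
\|{\cal W}(0)\|\lesssim W_\infty,\qquad
\|{\rm residual}\|\lesssim\ep^{J+1}e^{\mu\theta}W_\infty,\qquad
\|{\cal W}(\theta_*)\|\ge c\,\ep^{-J}W_\infty .
\end{equation*}
Duhamel's formula on $0\le t\le\theta_*/\ep$ gives
$\ep^{-J}\lesssim\sup\|\Phi\|$. As $\Phi$ is real, its norm is the same on real
and on complex functions. Since $J=K+1$, the theorem follows.

\section{Proof of Theorem \ref{th3}}\label{D}

We follow the modulated energy method of Bronski and Jerrard \cite{bj}, with a
virial correction in case (a). We use the variational stability of the soliton
\cite{cl,wein} in the following form. For a constant $G$ in a compact subset of
$(0,\infty)$, every $\tilde w\in H^1$ of mass $M$ satisfies
\begin{equation*}
\Delta_G[\tilde w]:=\tfrac12\int|\tilde w_\xi|^2-\tfrac12G\int|\tilde w|^4
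+\frac{M^3G^2}{24}\ge0 .
\end{equation*}
If $\Delta_G[\tilde w]$ is small enough, then for some $Y$ and $\varphi$
\begin{equation}\label{orb}
\tilde w=e^{i\varphi}\left(Q_G(\cdot-Y)+{\cal R}\right),\qquad
\|{\cal R}\|_{H^1}^2\le C\Delta_G[\tilde w].
\end{equation}
Equation (\ref{w}) conserves $M$ and
${\cal H}=\frac12\int(|w_\xi|^2-G|w|^4)$. The densities $\varrho=|w|^2$ and
$j=\im(\bar ww_\xi)$ obey
\begin{equation}\label{laws}
\varrho_s+j_\xi=0,\qquad
j_s+\left(|w_\xi|^2-\tfrac14\varrho_{\xi\xi}-\tfrac12G\varrho^2\right)_\xi
=\tfrac12G_\xi\varrho^2 .
\end{equation}

\paragraph{Broad background.}
Let $\tilde w=e^{-i\dot x\xi}w$, $G_*={\cal G}(x(\sigma))$ and
$\Delta=\Delta_{G_*}[\tilde w]$. Let
$\tilde\jmath=j-\dot x\varrho=\im(\bar{\tilde w}\tilde w_\xi)$. For a small
$r_0>0$, take a smooth odd function $\chi$ with $\chi(x)=x$ for $|x|\le r_0$,
$|\chi|\le2r_0$ and $|\chi'|\le1$, constant near infinity. With $\chi$ evaluated
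at $h\xi-x$, define
\begin{equation*}
\Xi=\int\chi\varrho,\qquad {\cal P}=\int\tilde\jmath,\qquad
{\cal V}=\int\chi\tilde\jmath,\qquad
{\cal Z}={\cal P}-\frac{{\cal G}'(x)}{G_*}\,{\cal V}.
\end{equation*}
We argue as long as the continuous quantity
$\Delta+\int\min(1,|h\xi-x|)\varrho$ stays below a small constant. Then
(\ref{orb}) applies to $\tilde w$, and $d:=|hY-x|\le r_0/2$. Put
$\Lambda=h+\Delta+d$. The continuous quantity is at most $C\Lambda$.

We have the identity
\begin{equation*}
\Delta={\cal H}-\left(\frac M2\dot x^2-\frac{M^3G_*^2}{24}\right)-\dot x{\cal P}
+\frac12\int(G-G_*)\varrho^2 .
\end{equation*}
The bracket is conserved by (\ref{newton1}), and it differs from ${\cal H}$ by
${\cal O}(h)$ initially. By (\ref{orb}), the last integral is
${\cal O}(h+d+\Delta^2)$. Inserting (\ref{orb}) also in $\Xi$ and ${\cal V}$, we
find
\begin{equation*}
\Delta\le C(h+d+|{\cal P}|),\qquad
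|\Xi-M(hY-x)|\le C(h+r_0\Delta),\qquad
|{\cal V}|\le C(h+d+r_0\Delta),
\end{equation*}
with $C$ independent of $r_0$. We fix $r_0$ small and obtain
\begin{equation}\label{Lam}
\Lambda\le C(h+|\Xi|+|{\cal Z}|).
\end{equation}

We now differentiate in $\sigma$ by means of (\ref{laws}). The function
$\chi'-1$ is supported where $Q_{G_*}(\xi-Y)$ is exponentially small in $1/h$.
With ${\cal D}=\int\varrho^2-M^3G_*/6$, this gives
\begin{align*}
\dot\Xi&=\int\chi'\tilde\jmath={\cal P}+{\cal O}(\Lambda),\\
\dot{\cal P}&=\frac12\int{\cal G}'(h\xi)\varrho^2-M\ddot x
=\frac12{\cal G}'(x)\,{\cal D}+{\cal O}(\Lambda),\\
\dot{\cal V}&=\int\chi'\left(|\tilde w_\xi|^2-\frac G2\varrho^2\right)
-\frac{h^2}4\int\chi'''\varrho+\frac12\int\chi\,{\cal G}'(h\xi)\varrho^2
-\ddot x\,\Xi=\frac12G_*{\cal D}+{\cal O}(\Lambda).
\end{align*}
In the last line we used
$\int|\tilde w_\xi|^2=2\Delta+G_*\int\varrho^2-M^3G_*^2/12$. The quantity
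${\cal D}$ is only known to be ${\cal O}(\sqrt\Delta)$, but it cancels in
$\dot{\cal Z}$. Therefore
$|\dot\Xi|+|\dot{\cal Z}|\le C(h+|\Xi|+|{\cal Z}|)$. Initially
$\Xi={\cal Z}=0$, so Gronwall's lemma and (\ref{Lam}) give $\Lambda\le Ch$. For
small $h$ the continuity argument closes on $[0,\Sigma]$, which proves (a).

\paragraph{Weak background.}
Let $G_*$ be the value of $G$ at $F=0$. By (\ref{kappa}),
\begin{equation*}
G=G_*-\frac{7\omega_0^2+5}{12}\,h^2f^2+{\cal O}(h^4)\quad\hbox{in }C^1 .
\end{equation*}
The conservation laws and the Gagliardo-Nirenberg inequality bound $w$ in $H^1$.
They then give $\Delta_{G_*}[w]\le Ch^2$ at all times. So (\ref{orb}) holds with
$\|{\cal R}\|_{H^1}\le Ch$.

Take $\chi$ as above, nondecreasing and with $r_0=1/h$. Put
$\Xi=M^{-1}\int\chi(\xi)\varrho$ and ${\cal P}=(hM)^{-1}\int j$. By (\ref{orb}),
$\Xi=\chi(Y)+{\cal O}(1)$. As long as $|\Xi-X|\le1$, the position $Y$ is
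therefore bounded, and (\ref{orb}) gives the sharper relation
$\Xi=Y+{\cal O}(h)$. By (\ref{laws}),
\begin{equation*}
\dot\Xi={\cal P}+{\cal O}(h),\qquad
\dot{\cal P}=\frac1{2Mh^2}\int G_\xi\varrho^2=-{\cal U}'(\Xi)+{\cal O}(h).
\end{equation*}
Gronwall's lemma gives $|\Xi-X|\le Ch$ on $[0,\Sigma]$, which proves (b).

\end{document}
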